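\documentclass[12pt]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Linial and Saks proved in 1985 that every nonempty finite poset has an element lying in a proportion between $\delta$ and $1-\delta$ of its order ideals, where $\delta=\frac{3-\log_2 5}{4}\approx .1695$. Shearer showed that $\delta$ cannot be taken larger than $.197$. We raise $\delta$ to $.175$ for all posets, and to $.178$ for posets of height two. Equivalently to the latter, every bipartite graph has a vertex lying in at least a proportion $.178$ of its independent sets. The proofs adapt the entropy method developed by Gilmer and Sawin for union-closed families, combining it with a supermodularity estimate and a new entropy inequality. We do not determine the optimal constant.
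\end{abstract}

\title{An improved constant for central elements of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

An \emph{ideal} of a poset is a downward closed subset. Call an element \emph{$\delta$-central} if the proportion of ideals containing it lies in $[\delta,1-\delta]$. Our main results are the following.

\begin{theorem}\label{general} Every nonempty finite poset has a $.175$-central element. \end{theorem}

\begin{theorem}\label{height-two} Every nonempty finite bipartite graph has a vertex contained in a proportion greater than $.178$ of its independent sets. Consequently, every nonempty finite poset with no three-element chain has a $.178$-central element. \end{theorem}

We write $\log$ for the logarithm to base $2$, $H$ for the entropy of a random variable, and $h(p)=-p\log p-(1-p)\log(1-p)$. Theorem \ref{general} is obtained by playing an upper bound and a lower bound for the entropy of a union against each other. The upper bound is new.

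\begin{proposition}\label{upper} Let $0<\delta<\frac12$ and let $P$ be a finite poset with no $\delta$-central element. Let $U$ be the set of elements lying in a proportion less than $\delta$ of the ideals. If $A$ and $A'$ are the intersections with $U$ of two independent uniformly random ideals of $P$, then
\[ H(A\cup A')\leq (1+2\delta)H(A). \]
\end{proposition}

The lower bound is Sawin's sharp form of an inequality of Gilmer \cite{Gilmer}.

\begin{theorem}[{\cite[Theorem 2]{Sawin}}]\label{sawin} Let $0<u\leq \frac{3-\sqrt5}{2}$. If $A$ and $A'$ are independent, identically distributed random subsets of a finite set, and each element belongs to $A$ with probability at most $u$, then
\[ H(A\cup A')\geq \frac{h(2u-u^2)}{h(u)}\,H(A). \]
\end{theorem}

For Theorem \ref{height-two} we replace Theorem \ref{sawin} by an inequality suited to independent sets, in which all conditional probabilities are at most $\frac12$.

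\begin{lemma}\label{two-point} Let $p,q$ be i.i.d.\ random variables with values in $[0,\frac12]$ and expectation $\alpha\in(0,.178]$. Then
\[ \mathbb E[h(p+q-pq)]+4\alpha^2+.1>1.1\,\bigl(\mathbb E[h(p)]+2\alpha\bigr). \]
\end{lemma}

Whether central elements exist with an absolute constant $\delta>0$ was asked by Colbourn and Rival and by Rosenthal; see also Sands \cite{Sands}. Linial and Saks \cite{LS} answered the question with $\delta=\frac{3-\log 5}{4}\approx.1695$, and deduced that the information-theoretic bound for searching a poset is tight up to a constant factor \cite{LS,LS2}. Shearer (see \cite{LS}) showed that the best constant is at most $.197$. Special classes, such as series-parallel and interval orders, were treated by Faigle, Lov\'asz, Schrader and Tur\'an \cite{FLST}. To our knowledge the constant for general posets has not been improved since \cite{LS}.

Our results fall short of determining the best constant, which is now known to lie between $.175$ and $.197$. The following standard examples, both of height two, show what a proof has to contend with.

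\begin{example}\label{complete} Place an antichain of size $d$ entirely below another antichain of size $d$. There are $2^{d+1}-1$ ideals. As $d\to\infty$, each upper element lies in a proportion tending to $\frac14$ of them, and each lower element in a proportion tending to $\frac34$. \end{example}

\begin{example}\label{five} Take a $5$-regular bipartite graph, and order it by placing each vertex on one side below its neighbors. Ideals correspond to independent sets, as in the proof of Theorem \ref{height-two}. The hard-core model with fugacity $1$ has a unique Gibbs measure on the $5$-regular tree, since $1<4^4/3^5$ \cite{Kelly}. So, as the girth tends to infinity, the proportion of independent sets containing any given vertex tends to the value on the tree. This value is $\alpha_5=\frac{x_5}{1+x_5}=.1968\ldots$, where $x_5\in(0,1)$ solves $x_5=(1-x_5)^5$. \end{example}

In Gilmer's argument for union-closed families, every element is assumed to be rare, and the union of two independent samples then has more entropy than the family allows. Here the elements of $U$ are rare but all the others are common, so a union gains entropy on $U$ and loses entropy elsewhere. We therefore take the union only on $U$, and then resample the rest of the ideal uniformly. The logarithm of the number of ways to do this is a supermodular function, and that is enough to bound the loss by $2\delta H(A)$. Conditioning on one side in this way is familiar from Kahn's entropy approach to the hard-core model \cite{Kahn}.

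For bipartite graphs the loss can be computed exactly, so we can run the argument from both sides and compare gain and loss vertex by vertex. This leads to Lemma \ref{two-point}. We prove it by the variational method of \cite{Sawin}: a minimizing measure also minimizes a linearized problem, whose integrand is convex and then concave, so the measure has at most two atoms.

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{general} using Proposition \ref{upper} and Theorem \ref{sawin}]
Let $\delta=.175$, suppose that $P$ has no $\delta$-central element, and define $U,A,A'$ as in Proposition \ref{upper}. A maximal element $u$ of $P$ lies in at most half of the ideals, since it can be deleted from any ideal containing it. Hence $u\in U$. Some ideals contain $u$ and some do not, so $H(A)>0$.

Proposition \ref{upper} and Theorem \ref{sawin} now give
\[ h(2\delta-\delta^2)\leq(1+2\delta)h(\delta). \]
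But the left side is $h(.319375)>.9036$ and the right side is $1.35\,h(.175)<.9032$, a contradiction.
\end{proof}

A \emph{filter} of a poset is an upward closed subset. A real function $\varphi$ on the filters is \emph{supermodular} if
\[ \varphi(S)+\varphi(T)\leq\varphi(S\cup T)+\varphi(S\cap T) \]
for all filters $S,T$. The next lemma is a form of the standard greedy bound for such functions; compare \cite{Shapley}.

\begin{lemma}\label{greedy} Let $\varphi$ be an increasing supermodular function on the filters of a finite poset $L$. Let $T$ be a random filter with $\Pr[y\in T]\leq\sigma$ for all $y\in L$. Then
\[ \mathbb E[\varphi(T)]-\varphi(\emptyset)\leq\sigma\bigl(\varphi(L)-\varphi(\emptyset)\bigr). \]
\end{lemma}

\begin{proof}
List $L$ as $y_1,\dots,y_m$ so that each $L_j=\{y_1,\dots,y_j\}$ is a filter, and put $w_j=\varphi(L_j)-\varphi(L_{j-1})\geq0$. The difference $\varphi(T\cap L_j)-\varphi(T\cap L_{j-1})$ vanishes if $y_j\notin T$. If $y_j\in T$, it is at most $w_j$, by supermodularity applied to $T\cap L_j$ and $L_{j-1}$. Summing over $j$ gives
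\[ \varphi(T)-\varphi(\emptyset)\leq\sum_{j:\,y_j\in T}w_j. \]
Now take expectations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $N$ be the number of ideals of $P$, and let $L=P\setminus U$. Then $U$ is a filter and $L$ is an ideal of $P$, and each element of $L$ lies in a proportion greater than $1-\delta$ of the ideals.

For a filter $S$ of $L$, let $g(S)$ be the logarithm of the number of filters of $L$ contained in $S$. Clearly $g$ is increasing. Daykin's inequality \cite{Daykin} states that any two families of sets satisfy
\[ |\mathcal F|\,|\mathcal G|\leq\bigl|\{F\cup G:F\in\mathcal F,\,G\in\mathcal G\}\bigr|\,\bigl|\{F\cap G:F\in\mathcal F,\,G\in\mathcal G\}\bigr|. \]
Applying it to the filters contained in $S$ and the filters contained in $T$ shows that $g$ is supermodular.

For an ideal $D$ of $U$, let $S(D)$ be the set of elements of $L$ lying below no element of $D$. This is a filter of $L$, and
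\[ S(D\cup D')=S(D)\cap S(D'). \]
The ideals of $P$ whose intersection with $U$ is $D$ are exactly the sets $D\cup(L\setminus B)$, where $B$ is a filter of $L$ contained in $S(D)$.

Given a random ideal $D$ of $U$, choose such a $B$ uniformly. This produces a random ideal of $P$, whose entropy is at most $\log N$. By the chain rule,
\begin{equation}\label{test} H(D)+\mathbb E[g(S(D))]\leq\log N. \end{equation}
For $D=A$ the ideal produced is uniform, so equality holds. Write $S=S(A)$ and $S'=S(A')$. Taking $D$ to be $A$, $A\cup A'$ and $\emptyset$ in \eqref{test}, we obtain
\begin{align}
H(A)+\mathbb E[g(S)]&=\log N,\label{one}\\
H(A\cup A')+\mathbb E[g(S\cap S')]&\leq\log N,\label{two}\\
g(L)&\leq\log N.\label{three}
\end{align}

We claim that $\Pr[y\in S]\leq2\delta$ for every $y\in L$. As $S$ is a filter, it is enough to check this when $y$ is maximal in $L$. Write the uniformly random ideal as $A\cup(L\setminus B)$, and condition on a value of $A$ for which $y\in S$. The map $B\mapsto B\cup\{y\}$ injects the filters inside $S$ that omit $y$ into those that contain $y$. So $y\in B$ has conditional probability at least $\frac12$. Hence
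\[ \Pr[y\in S]\leq2\Pr[y\in B]<2\delta, \]
as claimed.

For each fixed value of $S'$, the function $\varphi(T)=g(T\cup S')$ is increasing and supermodular. Since $S$ is independent of $S'$, Lemma \ref{greedy} gives
\[ \mathbb E\bigl[g(S\cup S')-g(S')\bigm| S'\bigr]\leq2\delta\bigl(g(L)-g(S')\bigr). \]
Therefore
\begin{align*}
H(A\cup A')-H(A)&\leq\mathbb E[g(S)-g(S\cap S')] &&\text{by \eqref{one} and \eqref{two}}\\
&\leq\mathbb E[g(S\cup S')-g(S')] &&\text{by supermodularity}\\
&\leq2\delta\bigl(g(L)-\mathbb E[g(S')]\bigr)\\
&\leq2\delta H(A) &&\text{by \eqref{one} and \eqref{three}.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{height-two} using Lemma \ref{two-point}]
Let the graph have sides $X$ and $Y$, and let $N$ be the number of its independent sets. Let $I,I'$ be independent uniformly random independent sets, and put $\alpha_v=\Pr[v\in I]>0$. Suppose that $\alpha_v\leq.178$ for every vertex $v$.

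Fix an order on each side. Let $p_v$ be the conditional probability that $v\in I$, given the intersection of $I$ with the earlier vertices on the same side as $v$. Define $q_v$ from $I'$ in the same way. Then $p_v$ and $q_v$ are i.i.d.\ with expectation $\alpha_v$. They are at most $\frac12$, because $v$ can be deleted from any independent set containing it.

Put $A=I\cap X$ and $A'=I'\cap X$. The chain rule gives $H(A)=\sum_{v\in X}\mathbb E[h(p_v)]$. As in \cite{Gilmer}, applying the chain rule to $A\cup A'$ and conditioning further on the earlier parts of both $A$ and $A'$ gives
\[ H(A\cup A')\geq\sum_{v\in X}\mathbb E[h(p_v+q_v-p_vq_v)]. \]

Given $A$, the set $I\cap Y$ is a uniformly random subset of the vertices of $Y$ with no neighbor in $A$. Hence $y\in Y$ has no neighbor in $A$ with probability $2\alpha_y$, and
\[ \log N=H(A)+\sum_{y\in Y}2\alpha_y. \]
By independence, $y$ has no neighbor in $A\cup A'$ with probability $4\alpha_y^2$. Adding a uniformly random set of such vertices to $A\cup A'$ produces an independent set, so
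\[ \log N\geq H(A\cup A')+\sum_{y\in Y}4\alpha_y^2. \]
Finally $\log N\geq|X|$, since every subset of $X$ is independent.

Adding each of these three relations to its counterpart with $X$ and $Y$ exchanged, we get
\begin{align*}
2\log N&=\sum_v\bigl(\mathbb E[h(p_v)]+2\alpha_v\bigr),\\
2\log N&\geq\sum_v\bigl(\mathbb E[h(p_v+q_v-p_vq_v)]+4\alpha_v^2\bigr),\\
2\log N&\geq\sum_v1,
\end{align*}
where $v$ runs over all vertices. Summing Lemma \ref{two-point} over $v$ now yields $2\log N+.2\log N>2.2\log N$, which is absurd. So some vertex has $.178<\alpha_v\leq\frac12$.

Now let $P$ have no three-element chain. Let $Y$ be its set of minimal elements and let $X=P\setminus Y$. The comparability graph of $P$ is bipartite with sides $X$ and $Y$. The map $J\mapsto(J\cap X)\cup(Y\setminus J)$ is a bijection from the ideals of $P$ to the independent sets of this graph. Thus each element $v$ lies in a proportion $\alpha_v$ or $1-\alpha_v$ of the ideals, and the vertex found above is $.178$-central.
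\end{proof}

\begin{proof}[Proof of Lemma \ref{two-point}]
Fix $\alpha$. By weak compactness, some probability measure $\mu$ on $[0,\frac12]$ with mean $\alpha$ minimizes
\[ \iint h(p+q-pq)\,d\mu(p)\,d\mu(q)-1.1\int h(p)\,d\mu(p), \]
and it suffices to treat $p,q$ with law $\mu$.

We first reduce to two atoms, following \cite[proof of Lemma 3]{Sawin}. Differentiating at $\epsilon=0$ along $(1-\epsilon)\mu+\epsilon\nu$ shows that $\nu=\mu$ minimizes $\int F\,d\nu$ among probability measures $\nu$ on $[0,\frac12]$ with mean $\alpha$, where
\[ F(q)=2\int h(p+q-pq)\,d\mu(p)-1.1\,h(q). \]
For $0<q<\frac12$,
\[ (\ln2)\,q(1-q)F''(q)=1.1-2\int\frac{(1-p)q}{p+(1-p)q}\,d\mu(p). \]
The integrand is nondecreasing in $q$, and strictly increasing when $p>0$. Since $\alpha>0$, the right side is strictly decreasing. So for some $r\in[0,\frac12]$, the function $F$ is strictly convex on $[0,r]$ and strictly concave on $[r,\frac12]$.

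Moving the mass in $(r,\frac12)$ to the two endpoints while keeping its mean would strictly lower $\int F\,d\nu$, unless there is no such mass. Collapsing the mass in $[0,r]$ to its mean would do the same, unless it already sits at one point. Hence $\mu$ has mass $z$ at some $t\in[0,\alpha]$ and mass $1-z$ at $\frac12$. Put $s=1-2t$. Then
\begin{equation}\label{constraint} zs=1-2\alpha\geq.644. \end{equation}

Next we reduce to one variable. Define
\begin{align*}
G&=h(t)-2t, & T&=h(2t-t^2)-4t(1-t),\\
\psi&=1-h\bigl(\tfrac{1+t}{2}\bigr), & c&=1-h\bigl(\tfrac14\bigr)=.188721\ldots.
\end{align*}
We have $T\geq0$, since $h(u)\geq4u(1-u)$ and $t\leq2t-t^2\leq\frac12$. In this notation,
\begin{align*}
\mathbb E[h(p+q-pq)]&=1-z^2(s^2-T)-2z(1-z)\psi-(1-z)^2c,\\
\mathbb E[h(p)]&=1-z(s-G).
\end{align*}
Using $2\alpha=1-zs$, the left side of the lemma minus the right side equals
\[ M(t,z)=-.1+.2zs+z^2T-1.1zG-2z(1-z)\psi-(1-z)^2c. \]
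For $0<z\leq1$,
\[ z\frac{\partial M}{\partial z}-M=.1+z^2T+2z^2\psi+(1-z^2)c>0, \]
so $M/z$ is increasing in $z$. By \eqref{constraint}, it is enough to show that $M>0$ when $z=.644/s$. Put $a=.644^2$ and $b=1.1\cdot.644$. Multiplying by $s^2$, we must show that
\[ \Theta(t)=.0288s^2+aT-bsG-1.288(s-.644)\psi-c(s-.644)^2 \]
is positive for $t\in[0,.178]$.

We bound the second derivative of $\Theta$ on $(0,.178]$. Direct differentiation gives $(\ln2)\Theta''=C+\Theta_1+\Theta_2+\Theta_3$, where
\begin{align*}
C&=8(.0288-c+a-b)\ln2,\\
\Theta_1&=-\frac{2a-b}{t}+(4b-2a)\ln\frac1t,\\
\Theta_2&=4(b-a)\ln(1-t)+2a\ln(2-t)-\frac{2a}{2-t}-\frac{b}{1-t},\\
\Theta_3&=1.288\Bigl(4\operatorname{artanh}t-\frac{.356-2t}{1-t^2}\Bigr).
\end{align*}
Here $C<-2.515$. The maximum of $\Theta_1$ is at $t=\frac{2a-b}{4b-2a}$, and is less than $3.621$. The function $\Theta_2$ is concave, so it lies below its tangent at $0$, which gives $\Theta_2\leq-.548-2.5t$. Since $\operatorname{artanh}t\leq1.0125t$ and $.356-2t\geq0$ in our range, $\Theta_3\leq7.8t-.458$. Altogether
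\[ (\ln2)\Theta''\leq.1+5.3t<1.05, \]
and so $\Theta''<1.6$.

It follows that on a subinterval of $[0,.178]$ of length $\ell$, the function $\Theta$ is at least the smaller of its endpoint values minus $.2\ell^2$. To five decimal places,
\[ \begin{array}{c|ccccc} t&0&.05&.1&.14&.178\\ \hline \Theta(t)&.00488&.00393&.00156&.00067&.00037\end{array}. \]
On the first two intervals $.2\ell^2=.0005$, and on the last two $.2\ell^2\leq.00032$. Hence $\Theta>0$ throughout.
\end{proof}

\section{The optimal constant}

Our proof of Theorem \ref{height-two} cannot be pushed as far as $\alpha_5$ by refining Lemma \ref{two-point}. Indeed, for $\alpha=.183$ one has
\[ h(\alpha)+2\alpha>\max\bigl(1,\;h(2\alpha-\alpha^2)+4\alpha^2\bigr). \]
So the three relations for $2\log N$ are consistent with every $p_v$ being constantly equal to $.183$.

On the other hand, Example \ref{five} is optimal among bipartite graphs with a vertex of small degree. This is a routine consequence of the FKG inequality \cite{FKG}.

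\begin{proposition} If a finite bipartite graph has a vertex of degree at most $5$, then some vertex lies in a proportion at least $\alpha_5$ of its independent sets. \end{proposition}

\begin{proof}
Let $v$ have degree at most $5$, keep the notation $I$ and $\alpha_u$, and suppose that $\alpha_u<\alpha_5$ for all $u$. Note that $\alpha_5/(1-\alpha_5)=x_5$.

Conditionally on $v\notin I$, the set $I$ is a uniformly random independent set of the graph with $v$ deleted. Identify these sets with the ideals of a poset as above, placing the neighbors of $v$ on the upper side. The events $u\notin I$, for $u$ adjacent to $v$, are then decreasing events on a distributive lattice with the uniform measure, so FKG makes them positively correlated. Therefore
\begin{align*}
x_5>\frac{\alpha_v}{1-\alpha_v}&=\Pr[\,I\text{ contains no neighbor of }v\mid v\notin I\,]\\
&\geq\prod_{u\sim v}\Bigl(1-\frac{\alpha_u}{1-\alpha_v}\Bigr)\geq(1-x_5)^5=x_5,
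\end{align*}
a contradiction.
\end{proof}

This leaves the following open.

\begin{question} What is the largest $\delta$ such that every nonempty finite poset has a $\delta$-central element? Is the answer the same for posets of height two? \end{question}

\end{document}
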